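\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Dd{{\mathcal D}}
\def\Cc{{\mathcal C}}
\def\Hh{{\mathcal H}}
\def\Kk{{\mathcal K}}
\def\Ll{{\mathcal L}}
\def\Pp{{\mathcal P}}
\def\Qq{{\mathcal Q}}
\def\sB{{\mathsf B}}
\def\sC{{\mathsf C}}
\def\sG{{\mathsf G}}
\def\sK{{\mathsf K}}
\def\sS{{\mathsf S}}
\def\pp{{\mathfrak p}}
\def\la{\lambda}
\def\g{\gamma}
\def\s{\sigma}
\def\z{\zeta}
\def\zd{{\det}_{\zeta}}
\def\ds{{\det}^*}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The $\z$-determinant and exponentially small eigenvalues]
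{Adiabatic Decomposition of the $\z$-determinant and Exponentially Small Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction and Statement of the Results}

Let $M$ be a closed Riemannian manifold of dimension $n\ge2$, and let $\Dd$ be a compatible Dirac operator on a Clifford bundle $S$ over $M$. We write $\zd\Dd^2=\exp(-\z'_{\Dd^2}(0))$, where zero eigenvalues are always left out of the $\z$-function. Suppose that a hypersurface $Y$ cuts $M$ into two pieces $M_1$, $M_2$. Suppose also that all structures are products on a neighborhood of a collar $[-1,1]_u\times Y$, where
\begin{equation}\label{e:prod}
\Dd=G(\partial_u+B),\qquad G^*=-G,\quad G^2=-1,\quad B^*=B,\quad GB=-BG .
\end{equation}
For $R\ge1$ we replace the collar by $[-R,R]\times Y$. This gives a manifold $M_R=M_{1,R}\cup M_{2,R}$, cut at $u=0$, and operators $\Dd_R$, $\Dd_{1,R}$, $\Dd_{2,R}$.

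Let $\Pi_>$, $\Pi_<$ be the positive and negative spectral projections of $B$. Choose self-adjoint involutions $\s_1,\s_2$ of $\ker B$ which anticommute with $G$. The projections
\[
P_1=\Pi_<+\tfrac12(1-\s_1),\qquad P_2=\Pi_>+\tfrac12(1-\s_2)
\]
define self-adjoint boundary problems $(\Dd_{i,R})_{P_i}$ of Atiyah--Patodi--Singer (APS) type \cite{APS,BW,DW}. The adiabatic decomposition problem asks for the behavior as $R\to\infty$ of
\begin{equation}\label{e:Q}
\Qq(R)=\frac{\zd\Dd_R^2}{\zd(\Dd_{1,R})_{P_1}^2\cdot\zd(\Dd_{2,R})_{P_2}^2}\,.
\end{equation}

The answer involves the operators $\Dd_{i,\infty}$ on the pieces with half-infinite cylinders attached. Let $L_i\subset\ker B$ be the space of limiting values of the extended $L^2$-solutions of $\Dd_{i,\infty}$, and put
\begin{gather*}
k=\dim\ker_{L^2}\Dd_{1,\infty}+\dim\ker_{L^2}\Dd_{2,\infty},\qquad h_Y=\dim\ker B,\\
\ell=\dim (L_1\cap L_2),\qquad \ell_i=\dim (L_i\cap\ker(\s_i-1)),\qquad h=\ell-\ell_1-\ell_2 .
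\end{gather*}
The scattering matrix $C_i(\la)$ of $\Dd_{i,\infty}$ is holomorphic near $\la=0$. Its value $C_i=C_i(0)$ is a self-adjoint involution of $\ker B$ which anticommutes with $G$, and $\ker(C_i-1)=L_i$ (see \cite[Section 4]{Mu}). With $(\ker B)_\pm=\ker B\cap\ker(G\mp i)$, consider the unitary operators
\[
C_{12}=C_1C_2|_{(\ker B)_-},\qquad S_{\s_1}=\s_1C_1|_{(\ker B)_+},\qquad S_{\s_2}=\s_2C_2|_{(\ker B)_-}.
\]
Up to conjugation these are the operators with the same names in \cite{PW}. Let $\ds$ denote the product of the nonzero eigenvalues, and set
\begin{equation}\label{e:C}
\Cc=2^{-\z_{B^2}(0)-h_Y+2\ell}\;\ds\Big(\frac{2-C_{12}-C_{12}^{-1}}4\Big)\prod_{i=1}^2\ds\Big(\frac{2-S_{\s_i}-S_{\s_i}^{-1}}4\Big)^{-1}.
\end{equation}

By the work of Cappell, Lee and Miller \cite{CLM} (see also \cite{Ni}), exactly $h_M=k+\ell$ eigenvalues of $\Dd_R$ are exponentially small as $R\to\infty$. Park and Wojciechowski \cite{PW} call them \emph{e-values}. They computed the limit of $R^{-2h}\Qq(R)$ under the hypothesis that all \emph{e-values} are zero. Their reason for this hypothesis was that neither the nonzero \emph{e-values} nor the jumps of $\ker\Dd_R$ were under control.

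Other adiabatic formulas avoid the same difficulty. In \cite{PW1} and \cite{Lee} there are no extended $L^2$-solutions, and in \cite{PW3} the absence of \emph{e-values} is assumed. For the Hodge Laplacian, treated in \cite{Ha} and \cite{PZZ}, Hodge theory forces them to vanish. Related surgery formulas for Laplace type operators are proved in \cite{MuMu} and \cite{KiLo}. In the surgery formulas for the $\eta$-invariant \cite{MM,HMM}, the signature of the \emph{e-values} is carried along as a separate term. For a fixed $R$, Loya and Park \cite{LP} expressed the ratio \eqref{e:Q} through Fredholm determinants built from Calder\'on projections, extending the work of Scott and Wojciechowski \cite{SW}. We know of no earlier determination of the asymptotics of \eqref{e:Q} for general $\Dd$.

In this paper we remove the hypothesis on the \emph{e-values} and determine their asymptotics as well. Let $0<\mu_1\le\mu_2\le\dots$ be the absolute values of the nonzero eigenvalues of $B$, repeated with multiplicity. Let
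\[
\Sigma=\Big\{\,\g_I=\sum_{j\in I}\mu_j\ :\ I\subset\mathbb N\ \text{finite}\,\Big\}.
\]
This set contains $0$ and has finitely many points in each bounded interval. In all the statements below, nothing is assumed beyond \eqref{e:prod}.

\begin{thm}\label{t:main}
Let $\la_1(R),\dots,\la_r(R)$ be the nonzero e-values of $\Dd_R$. Then
\begin{equation}\label{e:main}
\lim_{R\to\infty}\ R^{-2h}\cdot\prod_{j=1}^r\la_j(R)^{-2}\cdot\Qq(R)=\Cc .
\end{equation}
More precisely, there are monic polynomials $\pp$ and $\pp_P$, of degrees $\ell$ and $\ell_1+\ell_2$, such that
\begin{equation}\label{e:main2}
\Qq(R)=\Cc\,\frac{\pp(R)^2}{\pp_P(R)^2}\,\prod_{j=1}^r\la_j(R)^2\cdot\big(1+O(R^2e^{-2\mu_1R})\big).
\end{equation}
\end{thm}

\begin{thm}\label{t:ev}
Let $d=\min_{R\ge1}\dim\ker\Dd_R$.
\begin{enumerate}
\item[(a)] We have $\dim\ker\Dd_R=d$ for all but finitely many $R\in[1,\infty)$. In particular $r=h_M-d$ for all large $R$.
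\item[(b)] The nonzero e-values can be labelled so that
\[
\la_j(R)=c_j\,R^{-a_j}e^{-2\g_jR}\,(1+o(1)),\qquad c_j\in\mathbb R\setminus\{0\},\quad a_j\in\{0,\tfrac12,1\},
\]
where $\g_1\le\dots\le\g_r$, $\ \g_j\ge\mu_j$ and $\g_1+\dots+\g_j\in\Sigma$ for every $j$.
\end{enumerate}
\end{thm}

The numbers $c_j,a_j,\g_j$ are read off from an explicit \emph{interaction matrix} $A_R$ of size $h_M$, given by \eqref{e:A}. It is built from data which do not depend on $R$ and from the propagator $e^{-2R|B|}$. Part (a) shows, for instance, that if $\Dd$ is invertible on $M$, then $\Dd_R$ is invertible for all but finitely many $R$. The two theorems together give the leading term of $\Qq(R)$.

\begin{cor}\label{c:main}
Put $a=\sum a_j$ and $\g=\sum\g_j$. Then $a$ is an integer, and
\[
\Qq(R)=\Cc\,(c_1\cdots c_r)^2\,R^{2(h-a)}\,e^{-4\g R}\,\big(1+O(R^{-1})\big).
\]
Hence $R^{-2h}\Qq(R)\to\Cc$ if $\dim\ker\Dd_R\ge h_M$ for every $R\ge1$, and $R^{-2h}\Qq(R)\to0$ exponentially otherwise.
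\end{cor}

Thus the hypothesis of \cite{PW} is necessary for the limit considered there to be nonzero.

\begin{rem}
For $r=0$, formula \eqref{e:main} is Theorem 1.1 of \cite{PW}, with one correction. The power of $2$ in the arXiv version of \cite{PW} contains $2h_M$ where \eqref{e:C} has $2\ell$. That term comes from rescaling a model operator on the circle whose kernel has dimension $\ell$, so it should read $2\ell$. The two agree when $k=0$. Our proof does not use the theorem of \cite{PW}.
\end{rem}

Behind these asymptotics is a convergent expansion which holds for every $R$. We call a function on $[1,\infty)$ a \emph{$\Sigma$-series of degree $j$} if it has the form $\sum_{\g\in\Sigma}p_\g(R)e^{-2\g R}$, where the $p_\g$ are polynomials of degree at most $j$ and, for each $\g_0\geq0$,
\begin{equation}\label{e:tail}
\sum_{\g\ge\g_0}|p_\g(R)|\,e^{-2\g R}\le C_{\g_0}R^je^{-2\g_0R}\qquad(R\ge1).
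\end{equation}
Such a function either vanishes identically or equals $cR^pe^{-2\g R}(1+O(R^{-1}))$, with $c\ne0$, $\g\in\Sigma$ and an integer $p$, $0\le p\le j$.

\begin{thm}\label{t:exact}
There are real analytic functions $f_0,f_1,\dots$, where $f_j$ is a $\Sigma$-series of degree $j$, with the following property. For every $R\ge1$, the number $d(R)=\dim\ker\Dd_R$ is the first index $j$ with $f_j(R)\ne0$, and
\begin{equation}\label{e:exact}
\Qq(R)=\Cc\;\frac{|f_{d(R)}(R)|^2}{g(R)^2}\,.
\end{equation}
Here $g(R)=\pp_P(R)(1+O(Re^{-2\mu_1R}))$ is a normalized Gram determinant of the kernels of the two APS problems.
\end{thm}

The functions $f_j$ and $g$ are defined in \eqref{e:fg}. An exact Fredholm determinant formula at fixed $R$ is not new in itself, in view of \cite{LP}. What Theorem \ref{t:exact} adds is the dependence on $R$.

Several of our tools are borrowed. We treat the closed manifold as a boundary problem on the cut manifold, as Br\"uning and Lesch do in \cite{BL}. The heat kernel is localized by finite propagation speed, as in \cite{CGT} and \cite{PW}. Determinants of the form $\det(1-T\sS)$ are familiar from multiple scattering theory \cite{KK}. The reduction to a matrix is a Grushin problem \cite{SZ}, and $A_R$ is an analogue of the interaction matrix of Helffer and Sj\"ostrand \cite{HS}.

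In Section \ref{two} we compute the ratio \eqref{e:Q} for the shifted operators $\Dd^2+z^2$, $z>0$. In Section \ref{three} we construct $A_R$ and prove Theorem \ref{t:ev}(b). In Section \ref{four} we let $z\to0$ and prove the remaining statements. Section \ref{five} shows by examples that all three values of $a_j$ occur, that the bound $\g_j\ge\mu_j$ is attained, and that arbitrarily many eigenvalues of $B$ can enter a single exponent.

\section{Contribution of the Cylinder}\label{two}

In this section we determine the shifted ratio in two steps. We first find its limit as $R\to\infty$, which comes from the cylinder alone, and then its derivative in $R$. We begin with notation which covers the numerator and the denominator of \eqref{e:Q} at once. The constants $C,c>0$ below never depend on $R$.

Let $X=M\setminus((-1,1)\times Y)$ and $Z=\partial X=Y\sqcup Y$. Then
\[
X_R=X\cup([0,R]_v\times Z)=M_{1,R}\sqcup M_{2,R},
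\]
where $v=R-|u|$. On the cylinder we have
\[
\Dd=\sG(\partial_v+\sB),\qquad \sG=G\oplus(-G),\quad \sB=B\oplus(-B).
\]
From now on $\Pi_>,\Pi_0,\Pi_<$ are the spectral projections of $\sB$ in $L^2(Z,S)$, with ranges $\Hh_>,\Hh_0,\Hh_<$. The eigenvalues of $\sB$ on $\Hh_>$ are $\mu_1,\mu_2,\dots$, and those on $\Hh_<$ are their negatives. The exchange $\tau$ of the two copies of $Y$ anticommutes with $\sG$ and $\sB$. Inner products are linear in the first variable, and Green's formula reads
\begin{equation}\label{e:green}
\langle\Dd\Phi,\Psi\rangle_X-\langle\Phi,\Dd\Psi\rangle_X=\langle\sG\Phi|_Z,\Psi|_Z\rangle .
\end{equation}

Both $\Dd_R$ and $\Dd_R^P=(\Dd_{1,R})_{P_1}\oplus(\Dd_{2,R})_{P_2}$ are realizations of $\Dd$ on $X_R$. The condition on the boundary value $f$ at $v=R$ is
\begin{equation}\label{e:bc}
\Pi_<f=\iota\,\tau\Pi_>f,\qquad \s\Pi_0f=\Pi_0f .
\end{equation}
Here $(\iota,\s)=(1,\tau|_{\Hh_0})$ in the \emph{closed case} and $(\iota,\s)=(0,\s_1\oplus\s_2)$ in the \emph{APS case}. Most constructions below apply to both cases, and then $\Dd_R$ stands for either operator. When both cases occur in one formula, the index $P$ marks the APS case.

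Let $|\la|<\mu_1/2$, or $\la=iz$ with $z>0$. Define operators $\kappa,q,\epsilon$ by
\begin{align*}
&\kappa=\sqrt{\sB^2-\la^2}, && q=\la(\kappa+|\sB|)^{-1}, &&\epsilon=\sign\sB &&\text{on }\Hh_0^\perp,\\
&\kappa=-i\la, && q=0, &&\epsilon=i\sG &&\text{on }\Hh_0,
\end{align*}
and put $U=1+q\sG\epsilon$. Then $U^{-1}=(1-q^2)^{-1}(1-q\sG\epsilon)$, and both operators are bounded on all Sobolev spaces. On $\Hh_0^\perp$ we have $\la q=|\sB|-\kappa$ and $\la-q|\sB|=q\kappa$. It follows that
\[
(\sB+\la\sG)U=U\kappa\epsilon .
\]
Let $W_\pm$ be the $(\pm1)$-eigenspaces of $\epsilon$ in $H^{1/2}(Z,S)$, with the norm $\|(1+|\sB|)^{1/2}f\|$. Put
\[
W_0=W_-\cap\Hh_0=(\ker B)_+\oplus(\ker B)_- .
\]
Since $\Dd-\la=\sG(\partial_v+\sB+\la\sG)$, the solutions of $(\Dd-\la)\Phi=0$ on the cylinder are
\begin{equation}\label{e:modes}
U\big(e^{-v\kappa}a+e^{v\kappa}b\big),\qquad a\in W_+,\quad b\in W_- .
\end{equation}
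Such a solution satisfies \eqref{e:bc} exactly when $b=T_R(\la)a$, where
\[
T_R(\la)=Je^{-2R\kappa},\qquad
J=\begin{cases}\tau&\text{in the closed case,}\\ \s\Pi_0-q\sG&\text{in the APS case.}\end{cases}
\]
The operator $T_R(\la):W_+\to W_-$ is of trace class and commutes with $\kappa$.

Let $\rho_\pm\Phi=\rho_\pm(\la)\Phi$ be the components of $U^{-1}\Phi|_Z$ in $W_\pm$. The discussion above gives the following fact, which we use repeatedly.

\smallskip
\noindent$(*)$ \emph{A section $\Phi\in H^1(X,S)$ extends to an element of the domain of $\Dd_R$ with $(\Dd-\la)\Phi=0$ on the cylinder if and only if $\rho_-\Phi=T_R(\la)\rho_+\Phi$. The extension is unique.}
\smallskip

For $\la=iz$, the square integrable solutions \eqref{e:modes} on $[0,\infty)\times Z$ are those with $b=0$. As $\Dd$ is self-adjoint on $X_\infty$, the map
\[
(\Dd-iz,\rho_-):H^1(X,S)\to L^2(X,S)\oplus W_-
\]
is an isomorphism. We define the bounded operator $\sS(iz):W_-\to W_+$ by
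\[
\sS(iz)\rho_-\Phi=\rho_+\Phi\qquad\text{whenever}\quad(\Dd-iz)\Phi=0\ \text{ on }X .
\]
By $(*)$, the operator $1-T_R(iz)\sS(iz)$ is injective, hence invertible. By the definition of the scattering matrices,
\begin{equation}\label{e:SC}
\Pi_0\sS(iz)|_{W_0}=\sC(iz)|_{W_0},\qquad\text{where}\quad \sC(\la)=C_1(\la)\oplus C_2(\la).
\end{equation}

\begin{lem}\label{l:heat}
Let $\theta(t)=\frac12\sum_j\big(e^{-t\mu_j^2}-\erfc(\mu_j\sqrt t)\big)$. For $R\ge1$ and $t>0$,
\[
\Tr e^{-t\Dd_R^2}-\Tr e^{-t(\Dd_R^P)^2}=\theta(t)+\varrho_R(t),\qquad|\varrho_R(t)|\le CRe^{-cR^2/t}.
\]
\end{lem}

\begin{proof}
Let $\Dd_0$, $\Dd_0^P$ be the two realizations \eqref{e:bc} on $(-\infty,R]\times Z$, and let $\chi$ be the characteristic function of $\{v\ge R/2\}$. Cutting off the Fourier transform, we write $e^{-tx^2}=g_1(x)+g_2(x)$, where $\hat g_1$ is supported in $[-R/4,R/4]$ and
\[
|g_2(x)|\le C(1+x^2)^{-n}e^{-cR^2/t}.
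\]
Multiplication by a function of $v$ preserves \eqref{e:bc}. So the wave groups of all four operators have propagation speed at most $1$ in the variable $v$. Hence $g_1(\Dd_R)\chi=g_1(\Dd_0)\chi$ in each of the two cases, and $g_1(\Dd_R)(1-\chi)=g_1(\Dd_R^P)(1-\chi)$.

The estimate $\|\Psi\|_{H^1}\le C(\|\Dd_R\Psi\|+\|\Psi\|)$ holds uniformly in $R$. In the APS case this is because the boundary term $\langle\sB\Psi,\Psi\rangle|_{v=R}$ is nonnegative. Neumann bracketing into pieces of bounded length then gives $\Tr(1+\Dd_R^2)^{-n}\le CR$. Separation of variables gives the same bound for $\Tr\chi(1+\Dd_0^2)^{-n}\chi$. So all terms containing $g_2$ are $O(Re^{-cR^2/t})$. Up to this error, the difference of the heat traces is
\[
\Tr\chi\big(e^{-t\Dd_0^2}-e^{-t(\Dd_0^P)^2}\big)\chi .
\]

The heat kernel of $\Dd_0^2$ is the free one on $\mathbb R\times Y$. In the variable $x=R-v$, the operator $(\Dd_0^P)^2=-\partial_x^2+\sB^2$ carries the Dirichlet condition on $\Hh_<$ and the Robin condition $f'(0)=\mu f(0)$ on $\ker(\sB-\mu)$, $\mu>0$. On $\Hh_0$ it carries Dirichlet and Neumann conditions on subspaces of equal dimension. Relative to the free kernel, the Dirichlet, Neumann and Robin kernels of $e^{t\partial_x^2}$ on the half line have the traces
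\[
-\tfrac14,\qquad\tfrac14,\qquad\tfrac12e^{t\mu^2}\erfc(\mu\sqrt t)-\tfrac14 .
\]
Multiplying by $e^{-t\sB^2}$ and summing over the modes gives $-\theta(t)$. The Robin kernel lies between the other two, so the region $x>R/2$ contributes only $O(e^{-cR^2/t})$.
\end{proof}

Let $\Qq(R,z)=\zd(\Dd_R^2+z^2)/\zd((\Dd_R^P)^2+z^2)$. The main result of this section is the following formula.

\begin{prop}\label{p:z}
There is a function $\Qq_\infty(z)$, which tends to $2^{-\z_{B^2}(0)}$ as $z\to0$, such that for all $R\ge1$ and $z>0$,
\begin{equation}\label{e:z}
\Qq(R,z)=\Qq_\infty(z)\left|\frac{\det\big(1-T_R(iz)\sS(iz)\big)}{\det\big(1-T_R^P(iz)\sS(iz)\big)}\right|^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step I.} By Lemma \ref{l:heat},
\begin{equation}\label{e:logQ}
\log\Qq(R,z)=\log\Qq_\infty(z)-\int_0^\infty t^{-1}e^{-tz^2}\varrho_R(t)\,dt,
\end{equation}
where
\[
\log\Qq_\infty(z)=-\frac d{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-tz^2}\theta(t)\,dt .
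\]
The Mellin transform of $\theta$ is
\[
\tilde\theta(s)=\frac{\z_{B^2}(s)}{2s}\Big(\Gamma(s+1)-\frac{\Gamma(s+\frac12)}{\sqrt\pi}\Big).
\]
It has at most simple poles at the positive integers, and $\tilde\theta(0)=\z_{B^2}(0)\log2$. For $z<\mu_1$ we may expand $e^{-tz^2}$ in powers of $z^2$, and we find $\log\Qq_\infty(z)\to-\tilde\theta(0)$ as $z\to0$.

For fixed $z>0$, the integral in \eqref{e:logQ} tends to $0$ as $R\to\infty$, and both Fredholm determinants in \eqref{e:z} tend to $1$. It remains to show that the two sides of \eqref{e:z} have the same logarithmic derivative in $R$.

\emph{Step II.} Choose $\chi\in C_c^\infty(0,R)$ with $\int\chi=1$. Replacing $dv$ by $(1+s\chi)dv$ turns $X_R$ into $X_{R+s}$. Thus $\Dd_{R+s}$ is unitarily equivalent to the operator which, on the cylinder, is $\sG(e_s\partial_ve_s+\sB)$ with $e_s=(1+s\chi)^{-1/2}$. Its domain is independent of $s$. Its derivative at $s=0$ is the symmetric operator
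\[
\dot\Dd=-\sG\big(\chi\partial_v+\tfrac12\chi'\big).
\]
By Duhamel's formula,
\[
\partial_R\varrho_R(t)=-2t\Tr\dot\Dd\big(\Dd_Re^{-t\Dd_R^2}-\Dd_R^Pe^{-t(\Dd_R^P)^2}\big).
\]
Over the support of $\chi$, the kernel in parentheses and its derivatives are $O(t^\infty)$ as $t\to0$ and bounded as $t\to\infty$, locally uniformly in $R$. So we can differentiate \eqref{e:logQ}, and we get
\begin{equation}\label{e:dR}
\partial_R\log\Qq(R,z)=2\,\Re\Tr\dot\Dd\big((\Dd_R-iz)^{-1}-(\Dd_R^P-iz)^{-1}\big).
\end{equation}

We compare each resolvent with that of the operator $\Dd_c$ on $\mathbb R\times Z$. Write $T=T_R(iz)$ and $\sS=\sS(iz)$. Let $f$ be supported near $\operatorname{supp}\chi\times Z$ and involve only finitely many modes. Put
\[
g=-U^{-1}\sG f=g_++g_-,\qquad x_\pm=\int e^{\pm v\kappa}g_\pm(v)\,dv,
\]
where $g_\pm$ takes values in $W_\pm$. Then $U^{-1}(\Dd_c-iz)^{-1}f$ equals $-e^{v\kappa}x_-$ to the left of the support of $f$, and $e^{-v\kappa}x_+$ to the right of it. Therefore $(\Dd_R-iz)^{-1}f-(\Dd_c-iz)^{-1}f$ has the form \eqref{e:modes}, with
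\[
a=\sS(b-x_-),\qquad b=T(a+x_+).
\]
The solution of this system is
\[
a=(1-\sS T)^{-1}(\sS Tx_+-\sS x_-),\qquad b=(1-T\sS)^{-1}(Tx_+-T\sS x_-).
\]
The resulting kernel in the variables $(v,v')$ is smooth, because $0<v,v'<R$. Under the map $f\mapsto g$, the operator $\dot\Dd\big((\Dd_R-iz)^{-1}-(\Dd_c-iz)^{-1}\big)$ becomes
\[
g\longmapsto(\chi\kappa-\tfrac12\chi')e^{-v\kappa}a-(\chi\kappa+\tfrac12\chi')e^{v\kappa}b .
\]
Only the dependence of $a$ on $g_+$ and of $b$ on $g_-$ enters the trace. On the diagonal $v=v'$ the exponentials cancel. Since $\int\chi=1$ and $\int\chi'=0$, the trace is
\begin{multline*}
\Tr\big((1-\sS T)^{-1}\sS T\kappa\big)+\Tr\big(\kappa T\sS(1-T\sS)^{-1}\big)\\
=2\Tr\big(\kappa T\sS(1-T\sS)^{-1}\big)=\partial_R\log\det(1-T\sS).
\end{multline*}
Inserting this for both cases in \eqref{e:dR} finishes the proof.
\end{proof}

\section{Small Eigenvalues and the Interaction Matrix}\label{three}

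In this section we compare the \emph{e-values} with the eigenvalues of a matrix whose dependence on $R$ is explicit. The starting point is that, by $(*)$, the cylinder enters the equation $\Dd_R\Phi=0$ only through
\[
T_R(0)=\s\Pi_0+\Theta_R,\qquad\Theta_R=\iota\,e^{-2R|\sB|}\tau\Pi_> .
\]
We regard $\Theta_R$ as a perturbation. Its trace norm is $O(e^{-2\mu_1R})$.

Let $\Ll$ be the space of boundary values $f$ with $\Pi_<f=0$ and $\s\Pi_0f=\Pi_0f$. Then $\langle\sG f,f'\rangle=0$ for $f,f'\in\Ll$. The condition $\Phi|_Z\in\Ll$ is a generalized APS condition on $X$. It defines a self-adjoint Fredholm realization of $\Dd$ with domain in $H^1(X,S)$ (see \cite{BW}). Let $\Kk\subset L^2(X,S)$ be its kernel, and let $\pi$ be the orthogonal projection onto $\Kk$. We extend elements of $\Kk$ by zero when we regard them in $L^2(X_R,S)$.

For $\phi\in\Kk$ put $\phi_0=\Pi_0\phi|_Z$ and $\beta\phi=\Pi_>\phi|_Z$. Continuing $\phi$ by $\phi_0+e^{-v\sB}\beta\phi$ identifies $\Kk$ with the space of extended $L^2$-solutions on $X_\infty$ whose limiting value lies in $\ker(\s-1)$. Hence
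\[
m:=\dim\Kk=k+\ell_\s,\qquad \ell_\s=\dim\big((L_1\oplus L_2)\cap\ker(\s-1)\big).
\]
In the closed case $\ell_\s=\ell$ and $m=h_M$. In the APS case $\ell_\s=\ell_1+\ell_2$. Define operators $N'>0$ and $N''\ge0$ on $\Kk$ by
\[
\langle N'\phi,\phi'\rangle=\langle\phi,\phi'\rangle_X+\tfrac12\langle|\sB|^{-1}\beta\phi,\beta\phi'\rangle,\qquad\langle N''\phi,\phi'\rangle=\langle\phi_0,\phi_0'\rangle .
\]
The rank of $N''$ is $\ell_\s$. So
\begin{equation}\label{e:p}
\det(N'+RN'')=\nu\,\pp(R),
\end{equation}
where $\nu>0$ and $\pp$ is a monic polynomial of degree $\ell_\s$. This defines the polynomials of Theorem \ref{t:main}.

For a bounded operator $T:W_+\to W_-$, consider
\begin{gather*}
\Pp(T,\la):H^1(X,S)\oplus\Kk\to L^2(X,S)\oplus W_-\oplus\Kk,\\
\Pp(T,\la)(\Phi,w)=\big((\Dd-\la)\Phi-w,\ \rho_-\Phi-T\rho_+\Phi,\ \pi\Phi\big).
\end{gather*}
Put $\Pp^\sharp(\la)=\Pp(\s\Pi_0,\la)$. The second component of $\Pp^\sharp(0)$ is surjective, and it vanishes exactly when $\Phi|_Z\in\Ll$. The range of the realization above is $\Kk^\perp$. Therefore $\Pp^\sharp(0)$ is an isomorphism.

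For $b\in W_-\cap\Hh_<$, let $\sK b$ be the first component of $\Pp^\sharp(0)^{-1}(0,b,0)$, and put
\[
\sS_0b=\Pi_>(\sK b)|_Z,\qquad\Delta_R=\det(1-\Theta_R\sS_0)=1+O(e^{-2\mu_1R}).
\]
The operators $\sK$, $\sS_0$ and $\beta$ do not depend on $R$.

For large $R$, the operator $\Pp(T_R(0),0)$ is invertible with a uniformly bounded inverse. In the APS case it equals $\Pp^\sharp(0)$, so this holds for all $R\ge1$. We define
\[
(\Phi_R\phi,A_R\phi)=\Pp(T_R(0),0)^{-1}(0,0,\phi),\qquad\phi\in\Kk,
\]
and we extend $\Phi_R\phi$ to $X_R$ by $(*)$. Then
\begin{equation}\label{e:quasi}
\Dd_R\Phi_R\phi=A_R\phi,\qquad\pi\Phi_R\phi=\phi .
\end{equation}
Let $N_R=\Phi_R^*\Phi_R\ge1$ be the Gram operator of $\Phi_R:\Kk\to L^2(X_R,S)$.

\begin{lem}\label{l:A}
The operator $A_R$ is self-adjoint, and
\begin{gather}
\langle A_R\phi,\phi'\rangle=\big\langle\sG(1-\Theta_R\sS_0)^{-1}\Theta_R\beta\phi,\ \beta\phi'\big\rangle,\label{e:A}\\
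N_R=N'+RN''+O(Re^{-2\mu_1R}).\label{e:N}
\end{gather}
In the APS case $A_R=0$, and $\Phi_R$ is an isomorphism from $\Kk$ onto $\ker\Dd_R^P$.
\end{lem}

\begin{proof}
By \eqref{e:quasi} we have $A_R=\Phi_R^*\Dd_R\Phi_R$, which is self-adjoint. On $X$ we have $\Phi_R\phi=\phi+\sK b$, where $b=\Theta_R(\Phi_R\phi)|_Z$. Thus $b=\Theta_R(\beta\phi+\sS_0b)$, and so
\[
b=(1-\Theta_R\sS_0)^{-1}\Theta_R\beta\phi .
\]
Since $(\Phi_R\phi)|_Z-b\in\Ll$, formula \eqref{e:green} gives $\langle A_R\phi,\phi'\rangle=\langle\sG b,\beta\phi'\rangle$. This is \eqref{e:A}.

On the cylinder, $\Phi_R\phi$ is the orthogonal sum
\[
a_0+e^{-v|\sB|}a_>+\iota\,\tau e^{-(2R-v)|\sB|}a_>,
\]
where $a_0-\phi_0$ and $a_>-\beta\phi$ are $O(e^{-2\mu_1R})$. Integration in $v$ gives \eqref{e:N}. The last statement follows from $(*)$, since $\Theta_R=0$ in the APS case.
\end{proof}

For the rest of this section we consider the closed case. Put $\tilde A_R=N_R^{-1/2}A_RN_R^{-1/2}$.

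\begin{prop}\label{p:compare}
For large $R$, the operator $\Dd_R$ has exactly $h_M$ eigenvalues in an interval $(-c/R,c/R)$. They are $O(e^{-2\mu_1R})$. Listed in increasing order, they are the eigenvalues of $\tilde A_R$, in increasing order, multiplied by factors $1+O(R^2e^{-2\mu_1R})$.
\end{prop}

The error here is relative. This matters because an \emph{e-value} can be much smaller than $e^{-2\mu_1R}$.

\begin{proof}
We first show that
\begin{equation}\label{e:gap}
\|\Psi\|\le CR\,\|\Dd_R\Psi\|\qquad\text{if }\Psi\in H^1(M_R,S)\text{ and }\pi\Psi=0 .
\end{equation}
Let $f=\Dd_R\Psi$, and solve $\Dd\Psi_0=f$ on $[-R,R]\times Y$ as follows. On the nonzero modes of $B$ use the inverse of $\Dd$ on $\mathbb R\times Y$. On $\ker B$ integrate from $u=0$. Then $\|\Psi_0\|\le CR\|f\|$, and the boundary values of $\Psi_0$ are $O(\sqrt R\,\|f\|)$ in $H^{1/2}$. The difference $\Psi-\Psi_0$ has the form \eqref{e:modes} with $\la=0$ and $b=T_R(0)a$. Hence
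\[
\|\Pp(T_R(0),0)(\Psi|_X,0)\|\le C\sqrt R\,\|f\|,
\]
and so $\|\Psi\|_{H^1(X)}\le C\sqrt R\,\|f\|$. Consequently $\|a\|\le C\sqrt R\,\|f\|$, and $\Psi-\Psi_0$ has norm at most $CR\|f\|$ on the cylinder. This proves \eqref{e:gap}.

By \eqref{e:gap} and the mini-max principle, at most $m=h_M$ eigenvalues lie in $(-c/R,c/R)$. By \eqref{e:quasi} and \eqref{e:A}, at least $m$ eigenvalues are $O(e^{-2\mu_1R})$. Let $\Pi_e$ be the spectral projection for these eigenvalues, and let
\[
V=\pi\Dd_R^{-1}(1-\Pi_e)|_\Kk .
\]
This operator is self-adjoint, with $\|V\|\le CR$. From $(1-\Pi_e)\Phi_R=\Dd_R^{-1}(1-\Pi_e)A_R$ we get, for $\Phi_e=\Pi_e\Phi_R$,
\[
\Phi_e^*\Dd_R\Phi_e=A_R-A_RVA_R,\qquad\Phi_e^*\Phi_e=N_R+O(R^2e^{-4\mu_1R}).
\]
In particular $\Phi_e$ maps $\Kk$ isomorphically onto the range of $\Pi_e$.

Define $\Xi=(1-VA_R)^{1/2}=1+O(Re^{-2\mu_1R})$ by the binomial series. Then $\Xi^*A_R=A_R\Xi$, so $A_R-A_RVA_R=\Xi^*A_R\Xi$. The \emph{e-values} are therefore the eigenvalues of the form $A_R$ relative to the inner product
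\[
(\Xi^{-1})^*\Phi_e^*\Phi_e\,\Xi^{-1}=N_R+O(R^2e^{-2\mu_1R}).
\]
Since $N_R\ge1$, this inner product lies between $(1\pm CR^2e^{-2\mu_1R})N_R$. The mini-max principle gives the claim.
\end{proof}

We now need the expansion of a Fredholm determinant into principal minors. If $L$ is a bounded operator on $\ell^2$ and $(x_i)$ is summable, then
\begin{equation}\label{e:koch}
\det\big(1+\diag(x_i)L\big)=\sum_{I\text{ finite}}\det L_{II}\prod_{i\in I}x_i,\qquad|\det L_{II}|\le\|L\|^{|I|}.
\end{equation}
We combine it with the following estimate, valid for $R\ge1$:
\begin{equation}\label{e:koch2}
\sum_{I:\ \g_I\ge\g_0}C^{|I|}e^{-2R\g_I}\le e^{-2(R-1)\g_0}\prod_j\big(1+Ce^{-2\mu_j}\big).
\end{equation}

\begin{lem}\label{l:minor}
For fixed $\phi_1,\dots,\phi_j,\phi_1',\dots,\phi_j'\in\Kk$, the function $\Delta_R\det(\langle A_R\phi_l,\phi_i'\rangle)_{i,l}$ agrees for large $R$ with a $\Sigma$-series of degree $0$.
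\end{lem}

\begin{proof}
Put $\sS_1b=\sum_i\langle\sG b,\beta\phi_i'\rangle\beta\phi_i$. By \eqref{e:A},
\[
\det\big(1-\Theta_R(\sS_0+s\sS_1)\big)=\Delta_R\det\big(\delta_{il}-s\langle A_R\phi_l,\phi_i'\rangle\big).
\]
Apply \eqref{e:koch} to the left side, in an eigenbasis of $\sB$, with $x_i=e^{-2R\mu_i}$ and $L=-\tau(\sS_0+s\sS_1)$. By \eqref{e:koch2} we obtain a $\Sigma$-series of degree $0$, uniformly for $|s|=1$. Now take the coefficient of $s^j$.
\end{proof}

{\flushleft\textbf{Proof of Theorem \ref{t:ev}(b):}}
Choose a basis $e_1,\dots,e_m$ of $\Kk$ which diagonalizes the forms $N'$ and $N''$ simultaneously. If $N''e_i=0$, put $\delta_i=0$ and normalize by $\langle N'e_i,e_i\rangle=1$. Otherwise put $\delta_i=1$ and normalize by $\langle N''e_i,e_i\rangle=1$. Let $\bar A_R$ be the matrix of the form $A_R$ in the basis $e_i$, and $\hat A_R$ its matrix in the basis $R^{-\delta_i/2}e_i$. In the latter basis the form $N_R$ has the matrix $1+O(R^{-1})$, by \eqref{e:N}. By Proposition \ref{p:compare} and the mini-max principle, the \emph{e-values} are the eigenvalues of $\hat A_R$ times factors $1+O(R^{-1})$.

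By Lemma \ref{l:minor}, each minor of $\bar A_R$ either vanishes for all large $R$ or is asymptotic to $ce^{-2\g R}$ with $c\ne0$ and $\g\in\Sigma$. So the rank $r$ of $A_R$ is eventually constant. Let $s_1\ge s_2\ge\dots$ denote singular values. The product $s_1\cdots s_j$ is comparable to the largest minor of size $j$. For $j\le r$ this gives
\[
s_j(\bar A_R)\asymp e^{-2\g_jR},\qquad\g_1\le\dots\le\g_r,\quad\g_1+\dots+\g_j\in\Sigma .
\]
Formula \eqref{e:A} shows that $s_j(\bar A_R)\le Cs_j(\Theta_R)=Ce^{-2\mu_jR}$. Hence $\g_j\ge\mu_j$.

The minors of $\hat A_R$ are those of $\bar A_R$ times integer powers of $R^{-1/2}$. Hence
\[
s_j(\hat A_R)\asymp R^{-a_j}e^{-2\g_jR}\qquad\text{with }2a_j\in\mathbb Z .
\]
Since $R^{-1}s_j(\bar A_R)\le s_j(\hat A_R)\le s_j(\bar A_R)$, we get $a_j\in\{0,\frac12,1\}$.

It remains to find the constants $c_j$. Listed in increasing order, the eigenvalues of $\hat A_R$ are continuous in $R$. Let $x(R)$ be a nonzero one. Distinct scales $R^{-a}e^{-2\g R}$ separate as $R\to\infty$. So, by continuity, there is a fixed $j$ such that
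\[
y(R)=R^{a_j}e^{2\g_jR}x(R)
\]
is bounded and bounded away from $0$. Each coefficient of the characteristic polynomial of $\hat A_R$ is $\Delta_R^{-1}R^{-m}$ times a $\Sigma$-series. It is therefore zero or asymptotic to some $cR^pe^{-2\g R}$. Substitute $x=R^{-a_j}e^{-2\g_jR}y$ in this polynomial and divide by its dominant coefficient. The result converges, as $R\to\infty$, to a nonzero polynomial in $y$. The set of limit points of $y(R)$ is connected and consists of roots of that polynomial. Hence it is a single point $c_j\ne0$. \qed

\section{Low Energy Contribution}\label{four}

In this section we let $z\to0$ in Proposition \ref{p:z}. The operator $\sS(\la)$ may be singular at $\la=0$, so we first replace $\det(1-T\sS)$ by a holomorphic function. We again treat both cases together.

Fix $\delta\in(0,\mu_1/2)$ such that $\Pp^\sharp(\la)$ is invertible for $|\la|\le\delta$. Let $\Pp'(T,\la)$ be the operator $\Pp(T,\la)$ with its third component $\pi\Phi$ replaced by $w$. For $T$ of trace class, the difference $\Pp'(T,\la)-\Pp^\sharp(\la)$ is of trace class, and we put
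\[
F(T,\la)=\det\big(\Pp'(T,\la)\Pp^\sharp(\la)^{-1}\big),\qquad F_R(\la)=F(T_R(\la),\la).
\]
The function $F_R(\la)$ is holomorphic for $|\la|<\delta$ and real analytic in $R>0$.

There are two ways to factor $F$. First, $\Pp'(0,iz)$ is invertible, and $\Pp'(T,iz)\Pp'(0,iz)^{-1}$ is block triangular with diagonal entries $1$, $1-T\sS(iz)$, $1$. Therefore
\begin{equation}\label{e:F1}
F(T,iz)=F(0,iz)\det\big(1-T\sS(iz)\big).
\end{equation}
Second, suppose that $\Pp(T,\la)$ is invertible. Let $E(T,\la)\phi$ be the $\Kk$-component of $\Pp(T,\la)^{-1}(0,0,\phi)$. Then $\Pp'(T,\la)\Pp(T,\la)^{-1}$ is block triangular with diagonal entries $1$, $1$, $E(T,\la)$. Therefore
\begin{equation}\label{e:F2}
F(T,\la)=\det\big(\Pp(T,\la)\Pp^\sharp(\la)^{-1}\big)\det E(T,\la).
\end{equation}

\begin{lem}\label{l:F0}
Let $\omega=2^{\ell_\s}\,|\ds(1-\s\sC(0)|_{W_0})|$. As $z\to0$,
\[
|F(0,iz)|=\frac\nu\omega\,z^k\,(1+o(1)).
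\]
\end{lem}

\begin{proof}
We compare \eqref{e:F1} and \eqref{e:F2} for $T=e^{2i\la s}\s\Pi_0$, where $s>0$ is a parameter. At $\la=0$ we have $\Pp(T,0)=\Pp^\sharp(0)$. So the first factor in \eqref{e:F2} is $1+O(\la)$.

Let $(\Phi_\la,w_\la)=\Pp(T,\la)^{-1}(0,0,\phi)$, so that $\Phi_0=\phi$ and $w_0=0$. Write $\Pi_0\Phi_\la|_Z=a_\la+b_\la$ with $a_\la\in W_+$ and $b_\la\in W_0$. The boundary condition says that
\[
\Pi_<\Phi_\la|_Z=q\sG\Pi_>\Phi_\la|_Z,\qquad b_\la=e^{2i\la s}\s a_\la .
\]
Differentiating at $\la=0$ gives
\[
\Dd\dot\Phi=\phi+\dot w,\qquad\dot\Phi|_Z\in\tfrac12|\sB|^{-1}\sG\beta\phi+2is\,b_0+\Ll .
\]
We have $\sG b_0=ib_0$, and $2\langle b_0,\phi_0'\rangle=\langle\phi_0,\phi_0'\rangle$ for $\phi'\in\Kk$. So \eqref{e:green} yields
\[
\langle\phi+\dot w,\phi'\rangle_X=-\tfrac12\langle|\sB|^{-1}\beta\phi,\beta\phi'\rangle-s\langle\phi_0,\phi_0'\rangle .
\]
This means that $\dot w=-(N'+sN'')\phi$. By \eqref{e:F2} and \eqref{e:p},
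\begin{equation}\label{e:cmp1}
F(T,\la)=(-\la)^m\big(\nu\,\pp(s)+O(\la)\big).
\end{equation}

On the other hand, \eqref{e:SC} shows that $\det(1-T\sS(\la))$ is the determinant of $1-e^{2i\la s}\s\sC(\la)$ on $W_0$. The map $b\mapsto b+\sC(0)b$ is an isomorphism from $W_0$ onto $L_1\oplus L_2$. It takes the fixed space of $\s\sC(0)$ onto the fixed space of $\s$. So the unitary operator $\s\sC(0)|_{W_0}$ has the eigenvalue $1$ with multiplicity $\ell_\s$. Let $\Pi$ be the orthogonal projection onto this eigenspace. Then
\begin{equation}\label{e:cmp2}
\det(1-T\sS(\la))=\la^{\ell_\s}\big(c(s)+O(\la)\big),
\end{equation}
where
\[
c(s)=\ds\big(1-\s\sC(0)|_{W_0}\big)\cdot\det\big((-2is-\Pi\s\sC'(0))|_{\operatorname{ran}\Pi}\big).
\]
The polynomial $c(s)$ has degree $\ell_\s$, and its leading coefficient has modulus $\omega$. By \eqref{e:F1}, \eqref{e:cmp1} and \eqref{e:cmp2}, we have $z^{-k}|F(0,iz)|\to\nu\,\pp(s)/|c(s)|$ for every large $s$. This limit cannot depend on $s$, and letting $s\to\infty$ shows that it is $\nu/\omega$.
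\end{proof}

\begin{lem}\label{l:omega}
We have $2^{-\z_{B^2}(0)}\,\omega^2/\omega_P^2=\Cc$.
\end{lem}

\begin{proof}
For a unitary matrix $V$,
\[
|\ds(1-V)|^2=4^{\rank(1-V)}\,\ds\Big(\frac{2-V-V^{-1}}4\Big).
\]
In the APS case $\s\sC(0)|_{W_0}=S_{\s_1}\oplus S_{\s_2}$, and $\dim W_0=h_Y$. Hence
\[
\omega_P^2=4^{h_Y}\prod_{i=1}^2\ds\Big(\frac{2-S_{\s_i}-S_{\s_i}^{-1}}4\Big).
\]
In the closed case $\s\sC(0)(x,y)=(C_2y,C_1x)$ on $W_0$. The eigenvalues of this map are the two square roots of each eigenvalue of $C_{12}$. So $C_{12}$ has the eigenvalue $1$ with multiplicity $\ell$, and $\omega=4^\ell|\ds(1-C_{12})|$. Since $C_{12}$ acts on a space of dimension $h_Y/2$,
\[
\omega^2=2^{h_Y+2\ell}\,\ds\Big(\frac{2-C_{12}-C_{12}^{-1}}4\Big).\qedhere
\]
\end{proof}

\begin{lem}\label{l:lead}
Let $R$ be large in the closed case, and let $R\geq1$ be arbitrary in the APS case. Then $F_R(\la)$ vanishes at $\la=0$ to the order $\dim\ker A_R$. Its leading Taylor coefficient has the modulus
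\[
|\Delta_R|\cdot\det N_R\cdot\big|\ds\big(N_R^{-1/2}A_RN_R^{-1/2}\big)\big| .
\]
\end{lem}

\begin{proof}
We use \eqref{e:F2} with $T=T_R(\la)$ and $\la$ near $0$. At $\la=0$ the first factor is $\det(1-\Theta_R\sS_0)=\Delta_R$. Let $(\Phi_\la,w_\la)=\Pp(T,\la)^{-1}(0,0,\phi)$, and extend $\Phi_\la$ to $X_R$ by $(*)$. Then $(\Dd_R-\la)\Phi_\la=w_\la$ and $\pi\Phi_\la=\phi$. Pairing with $\Phi_R\phi'$ and using \eqref{e:quasi}, we find
\[
\langle w_\la,\phi'\rangle=\langle\phi,A_R\phi'\rangle-\la\langle\Phi_\la,\Phi_R\phi'\rangle .
\]
Hence $E(T_R(\la),\la)=A_R-\la N_R+O(\la^2)$. Diagonalizing the self-adjoint operator $N_R^{-1/2}A_RN_R^{-1/2}$ gives the claim.
\end{proof}

The functions of Theorem \ref{t:exact} are now defined by
\begin{equation}\label{e:fg}
\nu^{-1}F_R(\la)=\sum_{j\ge0}f_j(R)\la^j\quad\text{(closed case)},\qquad g(R)=\nu_P^{-1}\det N_R^P .
\end{equation}

{\flushleft\textbf{Proof of Theorem \ref{t:exact}:}}
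The asymptotics of $g$ follow from \eqref{e:p} and \eqref{e:N}. Fix $R\ge1$ and let $z\to0$. By Lemma \ref{l:A} we have $\dim\ker\Dd_R^P=m_P$, and so
\[
\Qq(R,z)=z^{2(d(R)-m_P)}\,\Qq(R)\,(1+o(1)).
\]
The integer $k$ is the same in the two cases. Therefore Proposition \ref{p:z}, formula \eqref{e:F1}, and Lemmas \ref{l:F0} and \ref{l:omega} give
\[
\Qq(R,z)=\Cc\,\frac{|\nu^{-1}F_R(iz)|^2}{|\nu_P^{-1}F_R^P(iz)|^2}\,(1+o(1)).
\]
By Lemma \ref{l:lead}, the denominator is $g(R)^2z^{2m_P}(1+o(1))$. Comparing the two expressions, we see that $F_R$ vanishes exactly to the order $d(R)$, and that \eqref{e:exact} holds.

It remains to expand $f_j$. For $(b,\phi)\in W_-\oplus\Kk$, let $(\Phi,w)=\Pp^\sharp(\la)^{-1}(0,b,\phi)$, and put
\[
L(\la)(b,\phi)=(-\tau\rho_+\Phi,\ w-\phi).
\]
This is a holomorphic family of bounded operators on $W_-\oplus\Kk$, and it does not depend on $R$. The definition of $F_R$ gives
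\[
F_R(\la)=\det\big(1+\Lambda L(\la)\big),\qquad\Lambda=(e^{-2R\kappa}-\Pi_0)\oplus1 .
\]
The operator $\Lambda$ is diagonal. Its entries are $\exp(-2R\sqrt{\mu_i^2-\la^2})$ for $i\ge1$, together with finitely many entries $e^{2i\la R}-1$ and $1$.

Expand by \eqref{e:koch}. Consider a term which contains the entries of the first kind with $i\in I$. Its coefficient of $\la^j$ is $e^{-2R\g_I}$ times a polynomial in $R$ of degree at most $j$. On the circle $|\la|=\delta/(2R)$ the entries of the first kind are bounded by $Ce^{-2R\mu_i}$, and the others by $C$. By Cauchy's inequality, the coefficient of $\la^j$ is at most $C_jR^jC^{|I|}e^{-2R\g_I}$. Now \eqref{e:koch2} gives \eqref{e:tail}. \qed

{\flushleft\textbf{Proof of Theorem \ref{t:ev}(a):}}
By Theorem \ref{t:exact}, the number $d$ is the first index $j$ for which $f_j$ does not vanish identically on $[1,\infty)$. Moreover $d(R)>d$ exactly at the zeros of $f_d$. These zeros form a bounded set, because $f_d$ is a nonzero $\Sigma$-series. They have no accumulation point, because $f_d$ is real analytic on $(0,\infty)$. \qed

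{\flushleft\textbf{Proof of Theorem \ref{t:main} and Corollary \ref{c:main}:}}
For large $R$, Theorem \ref{t:exact} and Lemma \ref{l:lead} give the identity
\begin{equation}\label{e:closed}
\Qq(R)=\Cc\,|\Delta_R|^2\Big(\frac{\nu^{-1}\det N_R}{\nu_P^{-1}\det N_R^P}\Big)^2\big(\ds\tilde A_R\big)^2 .
\end{equation}
We have $\Delta_R=1+O(e^{-2\mu_1R})$. In both cases $\nu^{-1}\det N_R=\pp(R)(1+O(Re^{-2\mu_1R}))$. By Proposition \ref{p:compare},
\[
\ds\tilde A_R=\prod_{j=1}^r\la_j(R)\cdot\big(1+O(R^2e^{-2\mu_1R})\big).
\]
This proves \eqref{e:main2}, and hence \eqref{e:main}.

Inserting Theorem \ref{t:ev}(b) in \eqref{e:main} gives the formula of Corollary \ref{c:main} with the error $o(1)$. Since $f_d$ is a $\Sigma$-series, \eqref{e:exact} improves the error to $O(R^{-1})$. It also shows that the power of $R$ is an even integer, so $a\in\mathbb Z$. Finally, $\g=0$ holds exactly when $r=0$, that is, when $d=h_M$. \qed

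\section{Examples on the Torus}\label{five}

In this section we show that the possibilities allowed by Theorem \ref{t:ev} do occur. The examples reduce to the Witten Laplacian on a circle, and the estimate below is the Eyring--Kramers law in that setting.

\begin{prop}\label{p:ex}
Let $a_0\in\{0,\frac12,1\}$, let $b_1,\dots,b_p$ be positive numbers, and put $\g_0=b_1+\dots+b_p$. There is a decomposition of a flat $2$-torus, and a compatible Dirac operator on it, such that the $b_i$ are eigenvalues of $B$, $h_M=2$, and the two e-values are $\pm\la(R)$ with
\[
\la(R)\asymp R^{-a_0}e^{-2\g_0R}.
\]
\end{prop}

\begin{proof}
Let $x$ and $y$ run over circles, the second of length $2\pi\varepsilon$. Let
\[
\Dd=\begin{pmatrix}0&-\partial_x-i\partial_y+\alpha(x)\\ \partial_x-i\partial_y+\alpha(x)&0\end{pmatrix}
\]
be the Dirac operator twisted by the connection $d+i\alpha(x)dy$, with $\alpha$ real and smooth. We take $\alpha$ constant near each of an even number of disjoint closed intervals of length $2$. Let $Y$ consist of the circles over their midpoints, and let $M_1$, $M_2$ be the unions of alternate annuli.

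In cyclic order, the constant values of $\alpha$ are:
\begin{enumerate}
\item one or two numbers greater than $\g_0$;
\item possibly one zero;
\item the numbers $-b_1,\dots,-b_p$;
\item possibly one zero.
\end{enumerate}
We use $2a_0$ zeros, and the choice in (1) makes the number of intervals even. Finally we take $\varepsilon^{-1}>1+\max|\alpha|$.

On the Fourier mode $e^{ijy/\varepsilon}$ with $j\ne0$, the function $j/\varepsilon+\alpha$ has a fixed sign and modulus at least $1$. So this mode has no eigenvalues in $(-1,1)$, and no extended $L^2$-solutions. On the mode $j=0$, the eigenvalues of $\Dd_R$ are plus and minus the singular values of $\partial_x+\alpha$ on the stretched circle. Let $l$ be the length of that circle, and let $\varphi'=\alpha$.

Up to bounded terms, $\varphi$ rises along (1) to a \emph{top} and then falls by $2\g_0R$ along (3) to a \emph{bottom}. By the top we mean the interval (2) if it is present, and otherwise a unit interval between (1) and (3). The bottom is defined in the same way. On an annulus with infinite ends attached, the solutions are $(e^{-\varphi},0)$ and $(0,e^{\varphi})$. The first is bounded only for annuli meeting the bottom, and the second only for annuli meeting the top. In each place we get either one $L^2$-solution or one element of $L_1\cap L_2$. Hence $h_M=2$.

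The integral $\vartheta=\oint\alpha$ tends to $+\infty$ with $R$, and
\[
(\partial_x+\alpha)^{-1}f(x)=\frac1{1-e^{-\vartheta}}\int_{x-l}^xe^{\varphi(x')-\varphi(x)}f(x')\,dx' .
\]
For $x-l<x'<x$ we have, with distances taken on the circle,
\[
\varphi(x')-\varphi(x)\le2\g_0R+C-c\,\big(\operatorname{dist}(x',\text{top})+\operatorname{dist}(x,\text{bottom})\big).
\]
Indeed, the loss relative to $2\g_0R$ is, up to a bounded term, at least a constant times the length of the part of (1) covered by $[x',x]$ plus the length of the part of (3) not covered by it.

The product of the lengths of the top and the bottom is comparable to $R^{2a_0}$. So the Hilbert--Schmidt norm of the inverse is at most $CR^{a_0}e^{2\g_0R}$. The kernel is positive, and it is at least $ce^{2\g_0R}$ for $x'$ in the top and $x$ in the following bottom. Testing with the characteristic functions of these two intervals gives the matching lower bound for the operator norm. Since $\la(R)=\|(\partial_x+\alpha)^{-1}\|^{-1}$, the proof is complete.
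\end{proof}

In these examples Corollary \ref{c:main} gives $\Qq(R)\asymp R^{2h-4a_0}e^{-8\g_0R}$. For $p=1$ and $\varepsilon$ small we have $\g_1=\g_2=\mu_1=\mu_2=b_1$, so the bound $\g_j\ge\mu_j$ is attained. Taking $b_1=\dots=b_p=1$ gives $\mu_1=1$, $h_M=2$ and $\g_1=p$. So the exponents have no upper bound in terms of $\mu_1$ and $h_M$.

Finally, $\alpha$ is arbitrary between the intervals. We can therefore arrange that $\vartheta=0$ at any prescribed value of $R$. Then $\Dd_R$ has a kernel at this value and at no other. Hence the finite exceptional set in Theorem \ref{t:ev}(a) need not be empty.

\begin{thebibliography}{99}

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem{BW} B. Boo{\ss}-Bavnbek and K.~P. Wojciechowski, \emph{Elliptic Boundary Problems for Dirac Operators}, Birkh\"auser, Boston, 1993.

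\bibitem{BL} J. Br\"uning and M. Lesch, \emph{On the $\eta$-invariant of certain nonlocal boundary value problems}, Duke Math. J. \textbf{96} (1999), 425--468.

\bibitem{CLM} S.~E. Cappell, R. Lee and E.~Y. Miller, \emph{Self-adjoint elliptic operators and manifold decompositions. Part I: Low eigenmodes and stretching}, Comm. Pure Appl. Math. \textbf{49} (1996), 825--866.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{DW} R.~G. Douglas and K.~P. Wojciechowski, \emph{Adiabatic limits of the $\eta$-invariants. The odd-dimensional Atiyah--Patodi--Singer problem}, Comm. Math. Phys. \textbf{142} (1991), 139--168.

\bibitem{Ha} A. Hassell, \emph{Analytic surgery and analytic torsion}, Comm. Anal. Geom. \textbf{6} (1998), 255--289.

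\bibitem{HMM} A. Hassell, R. Mazzeo and R.~B. Melrose, \emph{Analytic surgery and the accumulation of eigenvalues}, Comm. Anal. Geom. \textbf{3} (1995), 115--222.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations \textbf{9} (1984), 337--408.

\bibitem{KK} O. Kenneth and I. Klich, \emph{Casimir forces in a T-operator approach}, Phys. Rev. B \textbf{78} (2008), 014103.

\bibitem{KiLo} K. Kirsten and P. Loya, \emph{Analytic surgery of the zeta function}, arXiv:1211.4044.

\bibitem{Lee} Y. Lee, \emph{Burghelea--Friedlander--Kappeler's gluing formula and the adiabatic decomposition of the zeta-determinant of a Dirac Laplacian}, arXiv:math/0304347.

\bibitem{LP} P. Loya and J. Park, \emph{On the gluing problem for the spectral invariants of Dirac operators}, Adv. Math. \textbf{202} (2006), 401--450; announced in Electron. Res. Announc. Amer. Math. Soc. \textbf{11} (2005), 1--11.

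\bibitem{MM} R. Mazzeo and R.~B. Melrose, \emph{Analytic surgery and the eta invariant}, Geom. Funct. Anal. \textbf{5} (1995), 14--75.

\bibitem{MuMu} J. M\"uller and W. M\"uller, \emph{Regularized determinants of Laplace type operators, analytic surgery and relative determinants}, arXiv:math/0411634.

\bibitem{Mu} W. M\"uller, \emph{Eta invariants and manifolds with boundary}, J. Differential Geom. \textbf{40} (1994), 311--377.

\bibitem{Ni} L.~I. Nicolaescu, \emph{On the Cappell--Lee--Miller glueing theorem}, arXiv:math/9803154.

\bibitem{PW} J. Park and K.~P. Wojciechowski, \emph{Adiabatic decomposition of the $\z$-determinant and scattering theory}, arXiv:math/0111046.

\bibitem{PW1} J. Park and K.~P. Wojciechowski, \emph{Adiabatic decomposition of the $\z$-determinant of the Dirac Laplacian I. The case of an invertible tangential operator}, with an appendix by Y. Lee, arXiv:math/0112174.

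\bibitem{PW3} J. Park and K.~P. Wojciechowski, \emph{Adiabatic decomposition of the $\z$-determinant and the Dirichlet to Neumann operator}, arXiv:math/0301170.

\bibitem{PZZ} M. Puchol, Y. Zhang and J. Zhu, \emph{Scattering matrix and analytic torsion}, arXiv:1605.01430.

\bibitem{SW} S.~G. Scott and K.~P. Wojciechowski, \emph{The $\z$-determinant and Quillen determinant for a Dirac operator on a manifold with boundary}, Geom. Funct. Anal. \textbf{10} (2000), 1202--1236.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, \emph{Elementary linear algebra for advanced spectral problems}, Ann. Inst. Fourier \textbf{57} (2007), 2095--2141.

\end{thebibliography}

\end{document}
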